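\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\vB}{\mathcal B}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[An energy method for Stark operators]{An energy method for $1$-body Stark operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three theorems of Adachi, Itakura, Ito and Skibsted
on one-body Stark Hamiltonians: Rellich's theorem, the limiting absorption bounds
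in Besov spaces, and the radiation condition bounds. Hypotheses and conclusions
are unchanged. In parabolic coordinates the Stark equation becomes a Helmholtz
equation on a half-line whose transversal part is non-negative and decreasing.
Rellich's theorem then follows from one energy inequality and logarithmic
convexity, without exponential weights.
\end{abstract}

\allowdisplaybreaks
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Stark Hamiltonian
\[
H=\tfrac12p^2-x+q,\qquad p=-\ii\partial,\qquad (x,y)\in\R\times\R^{d-1},\quad d\ge2,
\]
with a real potential $q$ that may be singular in a compact set and may grow at
infinity. Adachi, Itakura, Ito and Skibsted \cite{AIIS1} proved three theorems
on $H$ in Besov spaces built from the parabolic variable $f=(r+x)^{1/2}$, where
$r=|(x,y)|$. The first is a sharp form of Rellich's theorem. On it rest the other
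two, the bounds of the limiting absorption principle (LAP) and the radiation
condition bounds. We reprove all three. For earlier spectral results on $H$ see
\cite{AH,Ya}. Stronger radiation condition bounds, for a smaller class of
potentials, are found in \cite{AIIS2}.

The proofs in \cite{AIIS1} follow the weighted commutator scheme of \cite{ItS}.
Rellich's theorem is reached in two stages, in the manner of Froese and Herbst
\cite{FH}. One commutator estimate, with a six-parameter weight, shows that a small
solution decays faster than $\exp(-\alpha f^3)$ for every $\alpha$. A second one,
uniform in $\alpha$, excludes such decay. Later work on related operators keeps this
pattern \cite{La,IT,It}, and we know of no other proof under the hypotheses of
\cite{AIIS1}.

Our proof needs neither stage. We multiply the equation by $4r/f^4$ and take
$s=f^3/3$ as the independent variable. Up to perturbations, $u=f^{d/2}\phi$ then solves
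\[
u''=(L(s)-1)u\ \text{ in }L^2(\R^{d-1}),\qquad L\ge0,\quad sL'\le-\tfrac43L.
\]
Hence the energy $E=\|u'\|^2+\|u\|^2-\langle u,Lu\rangle$ increases, and so does $sE$.
For a small solution this forces $E\le-c\|u\|^2/s$. Since
$(\|u\|^2)''=4\|u'\|^2-2E$, it follows that $(\log\|u\|^2)''\ge 2c/s$ wherever $u\neq0$.
As $1/s$ is not integrable, $u$ must vanish. The same energy inequality gives the LAP
bounds, and a variant with $u'-\ii ku$ in place of $u'$ gives the radiation condition
bounds.

The tools are classical. Parabolic coordinates have long been used for the Stark
effect \cite{Ti}; the version used here and the phase $f^3/3$ are taken from
\cite{AIIS1,AIIS2}. Schr\"odinger equations were treated as ordinary differential
equations in a Hilbert space by J\"ager \cite{Ja}. Energies like $E$ go back to Kato
\cite{Ka}, see also \cite{Ag}, and weighted versions are a standard route to resolvent
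bounds \cite{CV,Da}. Logarithmic convexity is the method of Agmon and Nirenberg
\cite{AN}. The multiplier $u'-\ii ku$ and the contradiction argument for the LAP are
of the kind used by Ikebe and Sait\=o \cite{IkS}; for the latter argument and for local
compactness we follow \cite{AIIS1}. What we add is the observation that the hypotheses
of \cite{AIIS1} fit the above normal form, and the direct passage from negative energy
to vanishing.

Section~\ref{sec:setting} states the theorems. Section~\ref{sec:energy} contains the
change of variables and the energy inequality. The three theorems are proved in
Sections~\ref{sec:rellich}, \ref{sec:lap} and \ref{sec:rad}. No result of
\cite{AIIS1,AIIS2} is used in the proofs.

\section{Setting and results}\label{sec:setting}

The definitions, conditions and theorems of this section are those of \cite{AIIS1}.
Fix a non-increasing $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$
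on $[2,\infty)$, and put
\[
f=\chi(r+x)+[1-\chi(r+x)](r+x)^{1/2},\qquad
\partial^f=(\partial f)\cdot\partial,\qquad \bar\chi_m=1-\chi(f/2^m).
\]
The function $f\ge1$ is smooth, $\partial f$ and $\Delta f$ are bounded, and $f^2=r+x$
where $f\ge2$. For $j\in\N_0$ let $F_j$ be the characteristic function of
$\Omega_j=\{2^j\le f<2^{j+1}\}$. With $\|\cdot\|$ the norm of $L^2(\R^d)$, the spaces
$\vB$ and $\vB^*$ are given by the norms
\[
\|\psi\|_{\vB}=\sum_{j}2^{j/2}\|F_j\psi\|,\qquad
\|\phi\|_{\vB^*}=\sup_j2^{-j/2}\|F_j\phi\|,
\]
and $\vB_0^*$ consists of the $\phi\in\vB^*$ with $2^{-j/2}\|F_j\phi\|\to0$.

\begin{cond}\label{cond:1}
We have $q=q_1+q_2+q_3$ with real measurable $q_i$. Here $q_1\in C^1(\R^d)$, and for
some $\rho,C>0$
\[
|q_1|\le Cf^{-\rho}r,\qquad \partial^fq_1\le Cf^{-1-\rho},\qquad |q_2|\le Cf^{-1-\rho}.
\]
The function $q_3$ has compact support, and multiplication by $q_3$ is compact from
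$H^2(\R^d)$ to $L^2(\R^d)$.
\end{cond}

Under this condition $H$ is essentially self-adjoint on $C_{\mathrm c}^\infty(\R^d)$
\cite[Theorems X.29 and X.38]{RS}. We write $H$ also for its closure.

\begin{cond}\label{cond:2}
For every $\lambda\in\R$, a distributional solution $\phi\in L^2_{\rm loc}(\R^d)$ of
$(H-\lambda)\phi=0$ that vanishes on a non-empty open set vanishes identically.
\end{cond}

The first result is \emph{Rellich's theorem}.

\begin{thm}\label{thm:rellich}
Suppose Conditions~\ref{cond:1} and \ref{cond:2} hold. Let $\lambda\in\R$, and let
$\phi\in L^2_{\rm loc}(\R^d)$ be a distributional solution of $(H-\lambda)\phi=0$ with
$\bar\chi_{m_0}\phi\in\vB_0^*$ for some $m_0\in\N_0$. Then $\phi=0$.
\end{thm}

The \emph{LAP bounds} concern $R(z)=(H-z)^{-1}$. They require control of $q$ in the
unbounded sets $\{f\le f_0\}$.

\begin{cond}\label{cond:3}
Besides Conditions~\ref{cond:1} and \ref{cond:2}, for each $f_0\ge1$ the infimum of
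$-x+q$ over $\{x<\mu,\ f\le f_0\}$ tends to $\infty$ as $\mu\to-\infty$.
\end{cond}

Fix a compact interval $I\subseteq\R$, and let
$I_\pm=\{\lambda\pm\ii\Gamma\mid\lambda\in I,\ 0<\Gamma<1\}$. Put $p^f=-\ii\partial^f$
and $\ell=|\partial f|^2\mathbf 1-\partial f\otimes\partial f\ge0$, so that
\[
\langle p\cdot f^{t}\ell p\rangle_\phi
=\int f^t\bigl(|\partial f|^2|\partial\phi|^2-|\partial^f\phi|^2\bigr)\,\dd x\,\dd y .
\]

\begin{thm}\label{thm:lap}
Under Condition~\ref{cond:3} there is $C>0$ such that, for all $z\in I_\pm$,
$\psi\in\vB$ and $\phi=R(z)\psi$,
\[
\|\phi\|_{\vB^*}+\|f^{-1/2}(1-x/r)^{1/2}\phi\|+\|p^f\phi\|_{\vB^*}
+\langle p\cdot f^{-1}\ell p\rangle_\phi^{1/2}\le C\|\psi\|_\vB .
\]
\end{thm}

For the \emph{radiation condition bounds} the full gradient of $q_1$ must be controlled.

\begin{cond}\label{cond:4}
Besides Condition~\ref{cond:3}, $|\partial f||\partial q_1|\le Cf^{-1-\tilde\rho}$ for
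some $\tilde\rho,C>0$.
\end{cond}

Take $l\in\N_0$ such that $\Re((r-q_1+z)/r)$ has a positive lower bound on
$\supp\bar\chi_l$, uniformly in $z\in I_\pm$. Using the principal square root, set
\[
A=p^f-\tfrac\ii2\Delta f,\qquad
a=\bar\chi_l\Bigl[\sqrt{(r-q_1+z)/r}\pm\tfrac\ii4fr^{-2}\Bigr]\quad\text{for }z\in I_\pm,
\]
and let $\beta_c=\min\{1/2,\rho,\tilde\rho\}$.

\begin{thm}\label{thm:rad}
Under Condition~\ref{cond:4}, for each $\beta\in[0,\beta_c)$ there is $C>0$ such that,
for all $z\in I_\pm$, $\psi\in f^{-\beta}\vB$ and $\phi=R(z)\psi$,
\[
\|f^{\beta-1/2}(1-x/r)^{1/2}\phi\|+\|f^\beta(A\mp a)\phi\|_{\vB^*}
+\langle p\cdot f^{2\beta-1}\ell p\rangle_\phi^{1/2}\le C\|f^\beta\psi\|_\vB .
\]
\end{thm}

\begin{remark*}
In \cite{AIIS1} the H\"older continuity of $R(z)$ up to the real axis, the radiation
condition for $R(\lambda\pm\ii0)$ and Sommerfeld's uniqueness result are deduced as
corollaries of these three theorems. We do not repeat those deductions.
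\end{remark*}

Complex conjugation interchanges the two signs in Theorems~\ref{thm:lap} and
\ref{thm:rad}, so we treat only the upper one.

\section{Energy inequality}\label{sec:energy}

In this section we assume Condition~\ref{cond:1} and fix $\epsilon>0$ with
$3\epsilon\le\min\{\rho,2\}$. Let $z=\lambda+\ii\Gamma$ with $\lambda\in I$ and
$0\le\Gamma<1$. All constants are uniform in $z$.

\subsection{Reduction to a half-line}

On $\{f>2\}$ set
\[
s=\tfrac13f^3,\qquad g=y/f\in\R^{d-1},\qquad
\eta=g^2/f^2,\qquad\kappa=1+\eta,\qquad\omega=2\kappa f^{-2}.
\]
Then $x=\frac12(f^2-g^2)$, $y=fg$ and $2r=\kappa f^2$, and $(s,g)$ are coordinates ranging
over $(8/3,\infty)\times\R^{d-1}$. A prime denotes $\partial_s$ at fixed $g$. Let
$D=(D_\alpha)$ be the list of vector fields
\[
f^{-2}\partial_{g_i},\qquad f^{-3}(g_i\partial_{g_j}-g_j\partial_{g_i})\quad(i<j),
\]
and put $D^2=\sum_\alpha D_\alpha^2$. Each $D_\alpha$ is divergence free in $g$, and
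\begin{equation}\label{eq:D}
(D_\alpha v)'=D_\alpha v'-\frac{m_\alpha}{3s}D_\alpha v,\qquad m_\alpha\in\{2,3\}.
\end{equation}
We also have
\begin{equation}\label{eq:eta}
\eta'=-\frac{2\eta}{3s},\qquad|D\eta|=\frac{2\eta^{1/2}}{3s},\qquad
|\omega'|+|D\omega|\le\frac{C\omega}s .
\end{equation}

The Euclidean metric is $2r\,\dd f^2+f^2\dd g^2+(g\cdot\dd g)^2$. The matrix
$f^2\delta_{ij}+g_ig_j$ has determinant $2rf^{2d-4}$ and inverse
$(2r)^{-1}[\delta_{ij}+f^{-2}(g^2\delta_{ij}-g_ig_j)]$. Therefore
\begin{equation}\label{eq:metric}
\dd x\,\dd y=\kappa f^{d-2}\,\dd s\,\dd g,\qquad
|\partial v|^2=\kappa^{-1}f^2\bigl(|v'|^2+|Dv|^2\bigr).
\end{equation}
Since $f'=f^{-2}$ and $Df=0$, it follows that
\begin{equation}\label{eq:laplace}
|\partial f|^2=\kappa^{-1}f^{-2},\qquad\partial^fv=\kappa^{-1}v',\qquad
\tfrac12\omega\Delta v=f^{-d}(f^dv')'+D^2v .
\end{equation}

Let $j_0\ge3$ be so large that $\Omega=\{f>2^{j_0-1}\}$ does not meet $\supp q_3$, and let
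$s_0=8^{j_0}/3$ be the value of $s$ at $f=2^{j_0}$. Consider
$\phi,\psi\in L^2_{\rm loc}(\R^d)$ with
\begin{equation}\label{eq:standing}
(H-z)\phi=\psi,\qquad F_j\phi,\ F_j\psi\in L^2\quad\text{for }j\ge j_0-1 .
\end{equation}
As $q$ is locally bounded in $\Omega$, elliptic regularity gives
$\phi\in H^2_{\rm loc}(\Omega)$. Put $u=f^{d/2}\phi$ and $h=\omega f^{d/2}\psi$, so that
\begin{equation}\label{eq:norms}
\kappa|u|^2\,\dd s\,\dd g=f^2|\phi|^2\,\dd x\,\dd y,\qquad
\kappa^{-1}|h|^2\,\dd s\,\dd g=4f^{-2}|\psi|^2\,\dd x\,\dd y .
\end{equation}
Multiply the equation by $\omega f^{d/2}$. By \eqref{eq:laplace} and
$\omega x=1-\eta^2$ we get, in $\Omega$,
\begin{equation}\label{eq:ode}
-u''-D^2u+(\eta^2-1+V_1+V_2-\ii\Gamma\omega)u=h,
\end{equation}
where $V_1=\omega(q_1-\lambda)$ and $V_2=\omega q_2+d(d-6)/(36s^2)$.
Condition~\ref{cond:1} says that $|q_1|\le C\kappa f^{2-\rho}$ and
$q_1'\le C\kappa f^{-1-\rho}$. With \eqref{eq:eta} and the bound on $q_2$ this gives
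\begin{equation}\label{eq:V}
|V_1|\le Cs^{-\epsilon}\kappa^2,\qquad V_1'\le Cs^{-1-\epsilon}\kappa^2,\qquad
|V_2|\le Cs^{-1-\epsilon}\kappa .
\end{equation}
We enlarge $j_0$ so that $|V_1|+|V_2|\le\kappa^2/4$ in $\Omega$.

\subsection{Two integrations by parts}

Define the densities
\[
b=|Du|^2+\eta^2|u|^2,\qquad n=|u'|^2+|u|^2+b,\qquad e=|u'|^2+|u|^2-b-V_1|u|^2 .
\]
We shall often use that $\kappa^2|u|^2\le2n$, and hence $|e|\le Cn$. Integrals are taken
with respect to $\dd s\,\dd g$ unless another measure is shown. The cut-off
$\xi_R=\chi(|g|/R)$, $R\ge1$, satisfies $\xi_R'=0$ and $|D\xi_R|\le C/R$, because the
rotation fields annihilate it.

The first lemma is Caccioppoli's inequality.

\begin{lemma}\label{lem:cacc}
For every real Lipschitz function $\zeta$ with compact support in $\Omega$,
\begin{equation}\label{eq:cacc}
\int_\Omega\zeta^2n\le C\int_\Omega\Bigl[\bigl(\zeta^2+|\zeta'|^2+|D\zeta|^2\bigr)|u|^2
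+\zeta^2\kappa^{-2}|h|^2\Bigr].
\end{equation}
Moreover, uniformly in $j\ge j_0$,
\begin{equation}\label{eq:shell}
\int_{\Omega_j}\kappa n\le C4^j\sum_{|i-j|\le1}\bigl(\|F_i\phi\|^2+\|F_i\psi\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:ode} by $\zeta^2\bar u$, integrate by parts and take real parts. Since
$\eta^2-1+V_1+V_2\ge\frac12\eta^2-\frac32$, we obtain
\begin{align*}
\int_\Omega\zeta^2\bigl(\tfrac12n-2|u|^2\bigr)
&\le\Re\int_\Omega\bigl[\zeta^2\bar uh-2\zeta\bar u(\zeta'u'+D\zeta\cdot Du)\bigr]\\
&\le C\int_\Omega|\zeta|n^{1/2}\bigl[|\zeta|\kappa^{-1}|h|+(|\zeta'|+|D\zeta|)|u|\bigr].
\end{align*}
The Cauchy--Schwarz inequality gives \eqref{eq:cacc}. Now take
$\zeta=\kappa^{1/2}\xi_R\,\zeta_0(f/2^j)$, where $\zeta_0\in C_{\mathrm c}^\infty((1/2,4))$
equals $1$ on $[1,2]$. Then $\zeta^2+|\zeta'|^2+|D\zeta|^2\le C\kappa$, and
\eqref{eq:shell} follows from \eqref{eq:norms} as $R\to\infty$.
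\end{proof}

By a \emph{weight} we mean a smooth positive function $\theta$ on $\{s>s_0\}$ which is
bounded where $s$ is bounded and satisfies
\begin{equation}\label{eq:weight}
0\le s\theta'\le\theta,\qquad 12s|D\theta|^2\le\theta\theta' .
\end{equation}
For Rellich's theorem we only need weights that depend on $s$ alone.

\begin{lemma}\label{lem:energy}
There is $C>0$ such that for every weight $\theta$, in the sense of distributions on
$(s_0,\infty)$,
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd s}\int\theta e\,\dd g\ge\int\Bigl[\frac1{12}\Bigl(\theta'n+\frac{\theta b}s\Bigr)
-C\theta s^{-1-\epsilon}n-2\theta|u'||h+\ii\Gamma\omega u|\Bigr]\dd g .
\end{equation}
\end{lemma}

\begin{proof}
Both $e$ and $\bar u'Du$ belong to $W^{1,1}_{\rm loc}(\Omega)$. The product rule and
\eqref{eq:D}, \eqref{eq:eta}, \eqref{eq:ode} and \eqref{eq:V} give
\begin{align*}
e'+2\Re D\cdot(\bar u'Du)
&=\sum_\alpha\frac{2m_\alpha}{3s}|D_\alpha u|^2+\Bigl(\frac{4\eta^2}{3s}-V_1'\Bigr)|u|^2\\
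&\qquad+2\Re\bigl[\bar u'(V_2u-h-\ii\Gamma\omega u)\bigr]\\
&\ge\frac{4b}{3s}-Cs^{-1-\epsilon}n-2|u'||h+\ii\Gamma\omega u| .
\end{align*}
By \eqref{eq:weight},
\begin{align*}
\theta'e&\ge\theta'\bigl(|u'|^2+|u|^2\bigr)-\frac{\theta b}s-C\theta s^{-1-\epsilon}n,\\
2|u'||D\theta||Du|&\le\frac12\theta'|u'|^2+\frac{\theta b}{6s},\\
\frac12\theta'\bigl(|u'|^2+|u|^2\bigr)+\frac{\theta b}{6s}
&\ge\frac1{12}\Bigl(\theta'n+\frac{\theta b}s\Bigr).
\end{align*}
Hence $(\theta e)'+2\Re D\cdot(\theta\bar u'Du)$ is bounded below by the integrand on the
right of \eqref{eq:energy}. Test this inequality with $\sigma(s)\xi_R$, where
$0\le\sigma\in C_{\mathrm c}^\infty((s_0,\infty))$, and let $R\to\infty$. By
\eqref{eq:norms} and \eqref{eq:shell}, $\kappa n$ and $\kappa^{-1}|h|^2$ are integrable
over each $\Omega_j$, $j\ge j_0$. Thus the term containing $D\xi_R$ is $O(1/R)$, and
dominated convergence applies to the others.
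\end{proof}

\section{Rellich's theorem}\label{sec:rellich}

Let $\phi$ be as in Theorem~\ref{thm:rellich}. Then \eqref{eq:standing} holds with
$z=\lambda$ and $\psi=0$ if we take $j_0\ge m_0+2$. For $s>s_0$ put
\[
E=\int e\,\dd g,\qquad N=\int n\,\dd g,\qquad M=\int|u|^2\,\dd g,\qquad
G(s)=\int_s^\infty N(t)\,\dd t .
\]

\begin{proposition}\label{prop:negative}
For almost all large $s$ one has $G(s)\le-24sE(s)$. In particular $G$ is finite.
\end{proposition}

\begin{proposition}\label{prop:vanish}
For all large $s$ one has $M(s)=0$.
\end{proposition}

Proposition~\ref{prop:vanish} says that $\phi$ vanishes where $f$ is large. Together with
Condition~\ref{cond:2} it proves Theorem~\ref{thm:rellich}.

\subsection{Negativity of the energy}

\begin{proof}[Proof of Proposition~\ref{prop:negative}]
For a weight $\theta=\theta(s)$, Lemma~\ref{lem:energy} gives
\[
(\theta E)'\ge\bigl(\tfrac1{12}\theta'-C\theta s^{-1-\epsilon}\bigr)N .
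\]
First take $\theta=1-s^{-\epsilon/2}$. The right-hand side is non-negative for large $s$,
so $\theta E$ is eventually non-decreasing, after a change on a null set. By
\eqref{eq:shell} and the hypothesis on $\phi$, the mean value of $N$ over
$[8^j/3,8^{j+1}/3]$ tends to $0$ as $j\to\infty$. Since $|\theta E|\le CN$, we conclude
that $E\le0$ for large $s$.

Next take $\theta=s$. Then $(sE)'\ge N/24$ for large $s$. Hence for almost all large $s<S$
\[
\frac1{24}\int_s^SN(t)\,\dd t\le SE(S)-sE(s)\le-sE(s),
\]
and we let $S\to\infty$.
\end{proof}

\subsection{Logarithmic convexity}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
Both $\kappa|u|^2$ and $|(\kappa|u|^2)'|$ are bounded by $Cn$. So $\int\kappa|u|^2\,\dd g$
and its derivative are integrable near $s=\infty$, and
\begin{equation}\label{eq:trace}
M\le\int\kappa|u|^2\,\dd g\le CG .
\end{equation}
In particular $M$ is bounded for large $s$. From \eqref{eq:ode} we get
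\[
(|u|^2)''+2\Re D\cdot(\bar uDu)=4|u'|^2-2e+2V_2|u|^2 .
\]
Integrating in $g$, with the cut-off $\xi_R$ as before, we find that
$M\in W^{2,1}_{\rm loc}\subseteq C^1$ and
\[
M''=4\int|u'|^2\,\dd g-2E+2\int V_2|u|^2\,\dd g .
\]
Here $-2E\ge G/(12s)$ by Proposition~\ref{prop:negative}, while the last term is
$O(s^{-1-\epsilon}G)$ by \eqref{eq:V} and \eqref{eq:trace}. Using \eqref{eq:trace} once
more, we obtain $c>0$ and $s_1$ such that
\[
M''\ge4\int|u'|^2\,\dd g+\frac csM\quad\text{for almost all }s\ge s_1 .
\]
Since $(M')^2\le4M\int|u'|^2\,\dd g$, this implies
\[
(\log M)''\ge c/s\quad\text{almost everywhere in }\{s\ge s_1\mid M(s)>0\}.
\]

Suppose that $M(s_2)>0$ for some $s_2\ge s_1$. As long as $M$ stays positive, $\log M$ is
convex and lies above its tangent at $s_2$. Thus $M$ has no zero in $[s_2,\infty)$.
Integration now gives $(\log M)'\to\infty$, which is impossible since $M$ is bounded.
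\end{proof}

\section{LAP bounds}\label{sec:lap}

We now assume Condition~\ref{cond:3} and prove Theorem~\ref{thm:lap}. Let
$z=\lambda+\ii\Gamma\in I_+$, $\psi\in\vB$ and $\phi=R(z)\psi\in L^2$, and put
\[
X=\|\phi\|_{\vB^*}+\|\psi\|_\vB .
\]
From here on an integral with no indicated domain extends over $\{s>s_0\}$.

\subsection{Key bounds and compactness}

By \eqref{eq:shell},
\begin{equation}\label{eq:apriori}
\int_{\Omega_j}\kappa n\le C8^jX^2\quad(j\ge j_0),\qquad
\int\omega n\le C\bigl(\|\phi\|^2+\|\psi\|^2\bigr).
\end{equation}
Since $s$ is comparable to $8^j$ on $\Omega_j$, and $s^{-2/3}\le C\omega$, it follows that
\begin{equation}\label{eq:apriori2}
\int s^{-1-\tau}n\le C_\tau X^2\quad(\tau>0),\qquad\int s^{-2/3}n<\infty .
\end{equation}
For large $R$ let $\sigma_R(s)=[1-\chi(s/(2s_0))]\chi(s/R)$. This function equals $1$ on
$[4s_0,R]$ and is supported in $[2s_0,2R]$.

\begin{proposition}\label{prop:key}
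There is $C>0$ such that for all weights $\theta\le9$
\begin{equation}\label{eq:key}
\int\Bigl(\theta'n+\frac{\theta b}s\Bigr)\le CX\|\psi\|_\vB+C\int\theta s^{-1-\epsilon}n .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:norms} and \eqref{eq:apriori},
\[
\int|u'||h|\le\sum_{j\ge j_0}\Bigl(\int_{\Omega_j}\kappa n\Bigr)^{1/2}
\Bigl(\int_{\Omega_j}\kappa^{-1}|h|^2\Bigr)^{1/2}\le CX\|\psi\|_\vB .
\]
Since $\Gamma\|\phi\|^2=|\Im\langle\phi,\psi\rangle|\le X\|\psi\|_\vB$, also
\[
\Gamma\int\omega|u'||u|\le C\Gamma\bigl(\|\phi\|^2+\|\psi\|^2\bigr)\le CX\|\psi\|_\vB .
\]
Now test \eqref{eq:energy} with $\sigma_R$. In the region $s<4s_0$, both
$|\sigma_R'\theta e|$ and $\theta'n+\theta b/s$ are at most $C\theta s^{-1-\epsilon}n$. In
the region $s>R$, the integral of $|\sigma_R'\theta e|$ is at most $C\int_{s>R}n/s$, which
tends to $0$ by \eqref{eq:apriori2}. Letting $R\to\infty$ gives \eqref{eq:key}.
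\end{proof}

\begin{proposition}\label{prop:compact}
Let $T\ge1$ and $\zeta=\chi(f/T)$. Then $\|\partial(\zeta\phi)\|\le C_TX$. Moreover, the
functions $\zeta R(z)\psi$ with $z\in I_+$ and $X\le2$ form a relatively compact subset of
$L^2(\R^d)$.
\end{proposition}

\begin{proof}
The function $Q=-x+q_1+q_2$ is locally bounded. On $\supp\zeta$ the sum $r+x$ is bounded,
so there $Q\to\infty$ as $r\to\infty$, by Condition~\ref{cond:3}. For
$v\in C_{\mathrm c}^\infty(\R^d)$,
\[
\tfrac12\|\partial(\zeta v)\|^2+\langle\zeta v,(Q+q_3-\lambda)\zeta v\rangle
=\Re\langle\zeta^2v,(H-z)v\rangle+\tfrac12\|(\partial\zeta)v\|^2 .
\]
Being $\Delta$-compact, $q_3$ has $\Delta$-bound zero, and therefore also form bound zero
\cite[Theorem X.18]{RS}. Hence
\[
\|\partial(\zeta v)\|^2+\||Q|^{1/2}\zeta v\|^2\le C_T\bigl(\|v\|_{\vB^*}^2+\|(H-z)v\|^2\bigr).
\]
This extends to $v=\phi$, as $C_{\mathrm c}^\infty(\R^d)$ is a core for $H$. The second
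term makes $\zeta\phi$ uniformly small in $L^2$ outside large balls. Inside a ball the
embedding of $H^1$ into $L^2$ is compact.
\end{proof}

\subsection{Proof of LAP bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lap}]
\emph{Step 1.} We show that $\|\phi\|_{\vB^*}\le C\|\psi\|_\vB$. For $j\ge j_0$ the weight
$\theta=s/(s+8^j)$ satisfies $\theta'\ge c8^{-j}$ on $\Omega_j$, and
$\theta\le(s/8^j)^{\epsilon/2}$ everywhere. So \eqref{eq:key}, \eqref{eq:apriori2} and
\eqref{eq:norms} give
\begin{equation}\label{eq:tail}
2^{-j}\|F_j\phi\|^2\le CX\|\psi\|_\vB+C8^{-j\epsilon/2}X^2\qquad(j\ge j_0).
\end{equation}

If the claim fails, there are $z_\nu\in I_+$ and $\phi_\nu=R(z_\nu)\psi_\nu$ with
$\|\phi_\nu\|_{\vB^*}=1$ and $\|\psi_\nu\|_\vB\to0$. Then $\Im z_\nu\to0$, because
$1\le\|\phi_\nu\|\le\|\psi_\nu\|/\Im z_\nu$. By Proposition~\ref{prop:compact} we may pass
to a subsequence such that $z_\nu\to\lambda\in I$ and $\phi_\nu\to\phi_\infty$ in
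$L^2(\Omega_j)$ for every $j\ge0$. The limit solves $(H-\lambda)\phi_\infty=0$, and it lies
in $\vB^*_0$ by \eqref{eq:tail}. Theorem~\ref{thm:rellich} shows that $\phi_\infty=0$. Thus
$\|F_j\phi_\nu\|\to0$ for each $j$, and \eqref{eq:tail} yields
\[
1=\limsup_{\nu\to\infty}\|\phi_\nu\|_{\vB^*}^2\le C8^{-J\epsilon/2}
\quad\text{for every }J\ge j_0 .
\]
This is absurd. Hence $X\le C\|\psi\|_\vB$.

\smallskip
\emph{Step 2.} We bound the other three terms by $CX$. For their parts in
$\{f\le2^{j_0}\}$ this follows from Proposition~\ref{prop:compact}. In $\{s>s_0\}$,
\eqref{eq:metric} and \eqref{eq:laplace} give
\begin{equation}\label{eq:dict}
\begin{aligned}
f^{d/2}\partial^f\phi&=\kappa^{-1}\Bigl(u'-\frac d{6s}u\Bigr),\\
f^{-1}(1-x/r)|\phi|^2\,\dd x\,\dd y&=\frac{2\eta}{3s}|u|^2\,\dd s\,\dd g,\\
f^{-1}\bigl(|\partial f|^2|\partial\phi|^2-|\partial^f\phi|^2\bigr)\,\dd x\,\dd y
&=\frac1{3s\kappa}|Du|^2\,\dd s\,\dd g .
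\end{aligned}
\end{equation}
By the first line and \eqref{eq:apriori},
$\|F_jp^f\phi\|^2\le C4^{-j}\int_{\Omega_j}n\le C2^jX^2$ for $j\ge j_0$.

Finally take $\theta=8+1/\kappa$. By \eqref{eq:eta} we have $\theta'=2\eta/(3s\kappa^2)$
and $12s|D\theta|^2=8\theta'/\kappa^2$, so $\theta$ is a weight. Moreover
$\theta'n\ge\eta|u|^2/(3s)$ and $\theta b\ge|Du|^2$. By \eqref{eq:key} and
\eqref{eq:apriori2}, the last two lines of \eqref{eq:dict} therefore have integrals at most
$CX^2$.
\end{proof}

\section{Radiation condition bounds}\label{sec:rad}

We assume Condition~\ref{cond:4} and keep the notation of Section~\ref{sec:lap}. For
$\beta=0$, Theorem~\ref{thm:rad} follows from Theorem~\ref{thm:lap}, since $a$ and
$\Delta f$ are uniformly bounded. So let $0<\beta<\beta_c$, and set
\[
\gamma=2\beta/3,\qquad\epsilon=\beta_c/3,\qquad\delta=(\gamma/10)^2 .
\]
Note that $\gamma<2\epsilon\le1/3$, and that $f^{2\beta}=(3s)^\gamma$.

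\subsection{Key bound}

Put $W=\omega(q_1-z)=V_1-\ii\Gamma\omega$. By \eqref{eq:metric} and \eqref{eq:laplace},
Condition~\ref{cond:4} says that $|q_1'|+|Dq_1|\le C\kappa f^{-1-\tilde\rho}$. Hence
\begin{equation}\label{eq:W}
|W|+s|W'|+s|DW|\le Cs^{-\epsilon}\kappa^2 .
\end{equation}
Let $k_0=1+\delta\eta$, so that $\delta\kappa\le k_0\le\kappa$. Enlarge $j_0$ so that
$j_0>l$ and $|W|\le k_0^2/2$ in $\Omega$. Define
\begin{gather*}
k=\sqrt{k_0^2-W},\qquad U=\eta^2-1+k_0^2=(1+\delta^2)\eta^2+2\delta\eta,\\
w=u'-\ii ku,\qquad\tilde b=|Du|^2+U|u|^2,\qquad\tilde n=|w|^2+\tilde b .
\end{gather*}
Then $\Re k>0$, and $\Im k\ge0$ because $\Im k^2=\Gamma\omega$. Also $|k|\le C\kappa$, and
so $\tilde n\le Cn$. The summand $\delta\eta$ in $k_0$ supplies the term of $U$ that is
linear in $\eta$, which will control $1-x/r$.

\begin{lemma}\label{lem:rad}
Almost everywhere in $\Omega$,
\[
\bigl(s^\gamma(|w|^2-\tilde b)\bigr)'+2\Re D\cdot(s^\gamma\bar wDu)
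\ge\tfrac12\gamma s^{\gamma-1}\tilde n-Cs^{\gamma-1-2\epsilon}n-2s^\gamma|w||h| .
\]
\end{lemma}

\begin{proof}
Since $k\in C^1$, we have $w\in H^1_{\rm loc}(\Omega)$, and \eqref{eq:ode} is equivalent to
\[
u'=w+\ii ku,\qquad w'=-D^2u+Uu-\ii kw+(V_2-\ii k')u-h .
\]
With \eqref{eq:D} this gives
\begin{equation}\label{eq:radid}
\begin{aligned}
&(|w|^2-\tilde b)'+2\Re D\cdot(\bar wDu)\\
&\quad=2(\Im k)\tilde n+\sum_\alpha\frac{2m_\alpha}{3s}|D_\alpha u|^2-U'|u|^2\\
&\qquad+2\Re\bigl[\bar w(V_2-\ii k')u-\ii u\,Dk\cdot D\bar u\bigr]-2\Re(\bar wh).
\end{aligned}
\end{equation}
By \eqref{eq:eta} we have $-U'\ge2U/(3s)$. So the first three terms on the right add up to
at least $2\tilde b/(3s)\ge2\gamma\tilde b/s$.

For the fourth term, \eqref{eq:eta} gives
\[
s\bigl(|k_0'|+|Dk_0|\bigr)\le\delta(\eta+\eta^{1/2})\le2\min\bigl\{k_0,\sqrt{\delta U}\bigr\}.
\]
Differentiating $k-k_0=k_0\bigl[(1-W/k_0^2)^{1/2}-1\bigr]$ and using \eqref{eq:W} and
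\eqref{eq:V}, we deduce
\[
s\bigl(|k'|+|Dk|+|V_2|\bigr)\le2\sqrt{\delta U}+Cs^{-\epsilon}\kappa .
\]
The modulus of the fourth term is therefore at most
\[
s^{-1}\bigl(4\sqrt\delta\,\tilde n+Cs^{-\epsilon}n^{1/2}\tilde n^{1/2}\bigr)
\le s^{-1}\bigl(\tfrac12\gamma\tilde n+Cs^{-2\epsilon}n\bigr).
\]
Now multiply \eqref{eq:radid} by $s^\gamma$ and add
$\gamma s^{\gamma-1}(|w|^2-\tilde b)$ to both sides.
\end{proof}

\subsection{Proof of radiation condition bounds}

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
Put $Y=\|f^\beta\psi\|_\vB$ and $Z^2=\int s^{\gamma-1}\tilde n$. By Theorem~\ref{thm:lap}
and \eqref{eq:norms},
\[
X\le CY,\qquad\int s^{\gamma+1}\kappa^{-1}|h|^2\le C\|f^{\beta+1/2}\psi\|^2\le CY^2 .
\]
Since $\gamma<1/3$, \eqref{eq:apriori2} shows that $\int s^{\gamma-1}n$ is finite, and hence
so is $Z$.

\smallskip
\emph{Step 1.} We show that $Z\le CY$. Test the inequality of Lemma~\ref{lem:rad} with
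$\sigma_R\xi_{R_1}$, and let first $R_1\to\infty$ and then $R\to\infty$. The cut-off at
$s\approx R$ contributes at most $C\int_{s>R}s^{\gamma-1}n$, which tends to $0$. The region
$s<4s_0$ and the term $s^{\gamma-1-2\epsilon}n$ contribute at most $CX^2$, by
\eqref{eq:apriori2}. Thus
\begin{equation}\label{eq:Z}
Z^2\le CX^2+C\int s^\gamma|w||h|\le CY^2+CY\Bigl(\int s^{\gamma-1}\kappa|w|^2\Bigr)^{1/2}.
\end{equation}
We have $\kappa|w|^2\le\tilde n+C\eta n$. To bound $\eta n$, apply \eqref{eq:cacc} to the
Lipschitz function $\zeta=s^{(\gamma-1)/2}\eta^{1/2}\sigma_R\xi_R$, for which
\[
\zeta^2+|\zeta'|^2+|D\zeta|^2\le Cs^{\gamma-1}(\eta+s^{-2}).
\]
Let $R\to\infty$, treat $s<4s_0$ as before, and use $2\delta\eta|u|^2\le\tilde n$ and
\eqref{eq:apriori2}. This gives
\[
\int s^{\gamma-1}\eta n\le CX^2+C\int s^{\gamma-1}\bigl[(\eta+s^{-2})|u|^2+\kappa^{-1}|h|^2\bigr]
\le C(Y^2+Z^2).
\]
Now \eqref{eq:Z} becomes $Z^2\le CY(Y+Z)$, and so $Z\le CY$.

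\smallskip
\emph{Step 2.} The parts in $\{f\le2^{j_0}\}$ of the three terms in the theorem are covered
by the case $\beta=0$. By \eqref{eq:dict}, the remaining parts of the first and third terms
are at most $CZ$.

For the second term, \eqref{eq:laplace} and the definition of $a$ give, for $s>s_0$,
\[
\Delta f=\frac{d-2}{3s\kappa},\qquad\kappa a=\sqrt{\kappa^2-W}+\frac{\ii}{3s\kappa}.
\]
Since $0\le\kappa^2-k_0^2\le2\eta\kappa$ and
$\Re\bigl(\sqrt{\kappa^2-W}+k\bigr)\ge\kappa/2$, we have $|k-\kappa a|\le4\eta+1/s$. By
\eqref{eq:dict},
\[
\ii f^{d/2}(A-a)\phi=\kappa^{-1}\Bigl(w+\ii(k-\kappa a)u-\frac u{3s}\Bigr).
\]
Consequently
\[
\int_{s>s_0}f^{2\beta-1}|(A-a)\phi|^2\,\dd x\,\dd y
\le C\int s^{\gamma-1}(\tilde n+s^{-2}n)\le C(Z^2+X^2)\le CY^2 .
\]
As $\|v\|_{\vB^*}\le C\|f^{-1/2}v\|$ for all $v$, the proof is complete.
\end{proof}

\begin{thebibliography}{AIIS2}

\bibitem[AIIS1]{AIIS1}
T.~Adachi, K.~Itakura, K.~Ito, E.~Skibsted,
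\emph{Spectral theory for $1$-body Stark operators},
J. Differential Equations \textbf{268} (2020), 5179--5206; arXiv:1905.03982.

\bibitem[AIIS2]{AIIS2}
T.~Adachi, K.~Itakura, K.~Ito, E.~Skibsted,
\emph{Stationary scattering theory for $1$-body Stark operators, I},
Pure Appl.\ Funct.\ Anal.\ \textbf{7} (2022), 825--861; arXiv:1905.03539.

\bibitem[Ag]{Ag}
S.~Agmon, \emph{Lower bounds for solutions of Schr\"odinger equations},
J. Analyse Math.\ \textbf{23} (1970), 1--25.

\bibitem[AN]{AN}
S.~Agmon, L.~Nirenberg,
\emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space},
Comm.\ Pure Appl.\ Math.\ \textbf{20} (1967), 207--229.

\bibitem[AH]{AH}
J.~E.~Avron, I.~W.~Herbst,
\emph{Spectral and scattering theory of Schr\"odinger operators related to the Stark effect},
Comm.\ Math.\ Phys.\ \textbf{52} (1977), 239--254.

\bibitem[CV]{CV}
F.~Cardoso, G.~Vodev,
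\emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II},
Ann.\ Henri Poincar\'e \textbf{3} (2002), 673--691.

\bibitem[Da]{Da}
K.~Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit},
Geom.\ Funct.\ Anal.\ \textbf{24} (2014), 740--747.

\bibitem[FH]{FH}
R.~Froese, I.~Herbst,
\emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators},
Comm.\ Math.\ Phys.\ \textbf{87} (1982/83), 429--447.

\bibitem[IkS]{IkS}
T.~Ikebe, Y.~Sait\=o,
\emph{Limiting absorption method and absolute continuity for the Schr\"odinger operator},
J. Math.\ Kyoto Univ.\ \textbf{12} (1972), 513--542.

\bibitem[It]{It}
K.~Ito, \emph{Exponential growth and decay estimates for eigenfunctions with complex eigenvalues},
arXiv:2607.04180.

\bibitem[ItS]{ItS}
K.~Ito, E.~Skibsted, \emph{Radiation condition bounds on manifolds with ends},
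J. Funct.\ Anal.\ \textbf{278} (2020), 108449.

\bibitem[IT]{IT}
K.~Ito, T.~Tagawa,
\emph{Low-energy resolvent estimates for slowly decaying attractive potentials},
arXiv:2601.01102.

\bibitem[J\"a]{Ja}
W.~J\"ager,
\emph{Ein gew\"ohnlicher Differentialoperator zweiter Ordnung f\"ur Funktionen mit Werten in einem Hilbertraum},
Math.\ Z.\ \textbf{113} (1970), 68--98.

\bibitem[Ka]{Ka}
T.~Kato,
\emph{Growth properties of solutions of the reduced wave equation with a variable coefficient},
Comm.\ Pure Appl.\ Math.\ \textbf{12} (1959), 403--425.

\bibitem[La]{La}
M.~D.~Larsen,
\emph{Limiting absorption principle and radiation conditions for Schr\"odinger operators with long-range potentials},
arXiv:2209.03291.

\bibitem[RS]{RS}
M.~Reed, B.~Simon,
\emph{Methods of modern mathematical physics. II. Fourier analysis, self-adjointness},
Academic Press, New York, 1975.

\bibitem[Ti]{Ti}
E.~C.~Titchmarsh,
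\emph{Eigenfunction expansions associated with second-order differential equations, Part II},
Clarendon Press, Oxford, 1958.

\bibitem[Ya]{Ya}
K.~Yajima,
\emph{Spectral and scattering theory for Schr\"odinger operators with Stark effect},
J. Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.\ \textbf{26} (1979), 377--390.

\end{thebibliography}
\end{document}
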